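\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=630pt]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Ts}{\mathbf{Tricat}_{\mathrm s}}
\newcommand{\Tb}{\mathbf{Tricat}_{\mathrm b}}
\newcommand{\Tub}{\mathbf{Tricat}_{\mathrm{ub}}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\N}{\mathcal N}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\To}{\Rightarrow}
\newcommand{\TO}{\Rrightarrow}
\newcommand{\ot}{\otimes}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}

\begin{document}
\title{Comparing trihomomorphisms by lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
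We give a short proof of Garner's theorem that the unbiased homomorphisms of
tricategories, which arise from a cofibrant replacement comonad, form a
$2$-category biequivalent to the bicategory of Gordon--Power--Street
trihomomorphisms. The proof uses no coherence theorem for tricategories or for
trihomomorphisms: the trihomomorphisms it needs are obtained by lifting along
strict maps, and so inherit their axioms. We also give a brief proof of Garner's
description by computads of the corresponding comonad on Batanin's weak
$\omega$-categories.
\end{abstract}
\maketitle

\section{Introduction}

Our aim is to simplify the proof of the comparison theorem in Garner's
\emph{Homomorphisms of higher categories}~\cite{Gar}. For any algebraic notion of
higher category, Garner defines a weak map $\T\to\U$ to be a strict map
$Q\T\to\U$, where $Q$ is a cofibrant replacement comonad. For tricategories he
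calls these maps \emph{unbiased} homomorphisms, in contrast with the
\emph{biased} ones of Gordon, Power and Street~\cite{GPS}. With suitable icons as
$2$-cells, the former make up a $2$-category $\Tub$ and the latter a bicategory
$\Tb$. The theorem which justifies the general definition
is~\cite[Theorem~4.6]{Gar}:
\begin{center}
\emph{there is an identity-on-objects biequivalence $\Tub\to\Tb$.}
\end{center}

The original proof, the only one we know of, is by explicit construction. It
writes down translations in both directions, first for homomorphisms and then for
icons; two families of icons comparing the round trips with the identity; and a
further family comparing composites. Each of these seven constructions carries
its own list of axioms. The verifications are largely left to the reader, and two
of them rest on Gurski's coherence theorem for trihomomorphisms~\cite{Gur}.

We replace these constructions by one observation. Every axiom in question is an
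equation between $3$-cells, and so is inherited when structure is lifted along a
strict map which is fully faithful on $3$-cells. Lifting the identity of $\T$
along $Q\T\to\T$ gives a biased homomorphism $s\colon\T\to Q\T$, and the
comparison is $G\mapsto Gs$. A second lifting, into a tricategory of paths, shows
that every biased homomorphism is isomorphic to some $Gs$. Applying this to the
universal biased homomorphism gives full faithfulness, and a third lifting deals
with composition. We construct no inverse functor, and we look at the
trihomomorphism axioms only once, to read off what they say when their comparison
$2$-cells are identities. Beyond the definitions, including that of
$\Tb$~\cite{GG}, the proof needs only elementary bicategory theory (pasting,
mates, biequivalences) and the possibility of presenting a tricategory by
generators and relations.

The ingredients have a history. Blackwell, Kelly and Power~\cite[\S4]{BKP} study
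classifiers of weak maps by means of the pseudo-limit of an arrow, and our use of
paths is modelled on this; the path objects themselves are Lack's~\cite{Lack},
applied to each hom-bicategory. Ferrer~\cite{Fer} and Miranda~\cite{Mir} use
three-dimensional path objects and strictify weak maps out of cofibrant
$\mathbf{Gray}$-categories, whereas here the tricategories are arbitrary. That
weak maps are generated by sections of acyclic fibrations is a theme of Bourke and
Garner~\cite{BG2}. Our treatment of identity comparison cells follows Lack's
icons~\cite{Icons} and Shulman's iconic functors~\cite{Shu}.

Section~\ref{frame} recalls the comonad $Q$. Section~\ref{unb} computes it for
tricategories and recovers the explicit description of unbiased homomorphisms, so
that the comparison holds for both of the definitions in~\cite{Gar} and relies on
no result from there. Section~\ref{comp} proves the comparison theorem.
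Section~\ref{omega}, which depends only on Section~\ref{frame}, proves the other
principal result of~\cite{Gar}, that for weak $\omega$-categories $Q$ is the
comonad induced by computads. There the underlying idea remains Garner's; we
shorten the argument and supply the comparison of comultiplications which he
omits.

\section{Algebraic framework}\label{frame}

We describe the comonad $Q$ through its universal property;
compare~\cite[\S2]{Gar} and~\cite[\S4.1]{FHM}. Fix a category $\C$ with pullbacks
and a family of maps $i_n\colon\partial_n\to 2_n$ in it.

\begin{Defn}
A \emph{lifting problem} for $p\colon Y\to X$ is a pair of maps
$b\colon\partial_n\to Y$ and $z\colon 2_n\to X$ with $pb=zi_n$. An \emph{algebraic
acyclic fibration} over $X$ is a map $p$ together with a chosen diagonal filler
$\phi(b,z)\colon 2_n\to Y$ for each lifting problem. A morphism of these is a map
$h$ over $X$ with $h\phi(b,z)=\phi'(hb,z)$.
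\end{Defn}

Suppose that over each $X$ there is an initial algebraic acyclic fibration
$\epsilon\colon QX\to X$, and write $[b,z]$ for its chosen fillers. In both of our
examples we shall construct it directly.

\begin{Prop}\label{ext}
For each $G\colon QX\to Y$ there is a unique $\hat G\colon QX\to QY$ with
\begin{equation}\label{hat}
\epsilon\hat G=G\qquad\text{and}\qquad \hat G[b,z]=[\hat Gb,\,G[b,z]].
\end{equation}
This makes $Q$ a comonad, with co-Kleisli composition $(G',G)\mapsto G'\hat G$.
\end{Prop}

\begin{proof}
Give $QX\times_YQY\to X$ the fillers $((b,b'),z)\mapsto([b,z],[b',G[b,z]])$. The
projection to $QX$ preserves fillers, so by initiality the unique morphism
$QX\to QX\times_YQY$ has the form $(1,\hat G)$. The conditions for $(1,\hat G)$ to
be such a morphism are exactly~\eqref{hat}. Uniqueness gives $\hat\epsilon=1$ and
$(G'\hat G)^{\wedge}=\hat G'\hat G$, which with $\epsilon\hat G=G$ are the comonad
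laws in extension form.
\end{proof}

In~\cite{Gar} the comonad is introduced by way of the algebraic small object
argument. Two general facts show that the definitions agree. First, the algebras
for the resulting monad on arrows are the algebraic acyclic
fibrations~\cite[Proposition~5.4]{SOA}. Thus the counit at $X$, being the free
algebra on $0\to X$, is initial, and $Qf=(f\epsilon)^{\wedge}$. Secondly, the
comultiplication is a map of algebras into the composite $QQX\to QX\to X$, whose
fillers are chosen in two steps~\cite[Lemma~1]{BG1}; so it is $(1_{QX})^\wedge$.
We use these facts only to match the definitions.

\section{Unbiased trihomomorphisms}\label{unb}

As in~\cite{Gar}, tricategories are those of~\cite{Gur}, with normal unit
homomorphisms. We write $\ot$, $\circ$ and $\cdot$ for composition along $0$-,
$1$- and $2$-cells, and $\T(f,g)$ for the \emph{hom-category} of $2$-cells
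$f\To g$ and $3$-cells between them.

\subsection{Cofibrant replacement}
New $1$-cells of a tricategory are formed by $I$ and $\ot$. New $2$-cells are
formed by the \emph{operations}
\[
\circ,\quad \ot,\qquad 1,\quad a,\quad l,\quad r,\quad
a^\bullet,\quad l^\bullet,\quad r^\bullet .
\]
Once their $1$-cell parameters are fixed, the first two are functors of two
variables between hom-categories, and the others are constants. A \emph{term}
$t(\vec\alpha)$ is a formal expression built from $2$-cells by operations. The
rest of the structure consists of \emph{constraints}, which are invertible
$3$-cells $c\colon t(\vec\alpha)\TO t'(\vec\alpha)$ natural in $\vec\alpha$. We
divide them into two groups:
\begin{itemize}
\item[(C1)] the associator and two unitors of the hom-bicategories; the
interchanger and the unit constraint $1\cong1\ot1$ of $\ot$; the naturality cells
of $a$, $l$ and $r$; and $\pi$ and $\mu$;
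\item[(C2)] the units and counits of the adjoint equivalences $a$, $l$ and $r$;
the naturality cells of $a^\bullet$, $l^\bullet$ and $r^\bullet$; and $\lambda$
and $\rho$.
\end{itemize}
All the axioms are equations between $3$-cells. A \emph{strict map} preserves all
the structure on the nose. We call it \emph{$3$-fully faithful} if it is fully
faithful on each hom-category.

Given $\T$, let $\T^\sharp$ have the same objects, and as $1$-cells the
expressions freely built by $I$ and $\ot$ from symbols $[f]$, one for each
$1$-cell $f$ of $\T$. Such an expression $v$ has a value $|v|$ in $\T$, and we put
$\T^\sharp(v,w)=\T(|v|,|w|)$. Next let $Q\T$ have the same $0$- and $1$-cells as
$\T^\sharp$. Its $2$-cells are the terms in symbols $[\alpha]\colon v\To w$, one
for each $2$-cell $\alpha\colon v\To w$ of $\T^\sharp$, and a $3$-cell between two
parallel terms is a $3$-cell of $\T$ between their values
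(compare~\cite[\S3.2]{Gar} and~\cite{Guth}). Both $\T^\sharp$ and $Q\T$ inherit
constraints and axioms from $\T$, and evaluation is a $3$-fully faithful strict
map $\epsilon\colon Q\T\to\T$.

For tricategories, the maps $i_0,\dots,i_3$ are the inclusions of the boundaries
of the free $n$-cells, and $i_4$ identifies two parallel $3$-cells.

\begin{Prop}
With the fillers $x$, $[f]$ and $[\alpha]$ in dimensions $0$, $1$ and $2$, the map
$\epsilon\colon Q\T\to\T$ is the initial algebraic acyclic fibration over $\T$.
\end{Prop}

\begin{proof}
A strict map $\E\to\T$ has fillers for $i_3$ and $i_4$ just when it is $3$-fully
faithful, and they are then unique. In that case a strict map $Q\T\to\E$ over $\T$
amounts to a structure-preserving map over $\T$ on cells of dimension at most $2$.
By freeness, exactly one such map sends the generators to the chosen fillers.
\end{proof}

\subsection{Pseudomaps}
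Unbiased homomorphisms turn out to preserve the structure on $1$-cells strictly,
and that on $2$-cells up to isomorphism. We give such maps a name.

\begin{Defn}
The data for a \emph{pseudomap} $K\colon\A\to\U$ are an assignment on $0$- and
$1$-cells preserving $I$ and $\ot$; functors $\A(f,g)\to\U(Kf,Kg)$; and a natural
isomorphism $K_o\colon o(K\vec\alpha)\TO Ko(\vec\alpha)$ for each operation $o$.
By recursion we obtain $K_t\colon t(K\vec\alpha)\TO Kt(\vec\alpha)$ for each term
$t$. For a $3$-cell $\Gamma\colon t(\vec\alpha)\TO t'(\vec\beta)$ we put
\[
\Gamma^K=K_{t'}^{-1}\cdot K\Gamma\cdot K_t\colon t(K\vec\alpha)\TO t'(K\vec\beta).
\]
The data \emph{respect} a constraint $c$ if $c^K$ is always the corresponding
instance of $c$ in $\U$. They form a pseudomap if they respect every constraint.

An \emph{icon} $\xi\colon K\To K'$, between pseudomaps which agree on $0$- and
$1$-cells, is a natural family $\xi_\alpha\colon K\alpha\TO K'\alpha$ with
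$\xi_{o(\vec\alpha)}\cdot K_o=K'_o\cdot o(\xi_{\vec\alpha})$ for each $o$.
\end{Defn}

Strict maps are the pseudomaps whose cells $K_o$ are identities; with icons, they
form a $2$-category $\Ts$. If $p$ is $3$-fully faithful and $G$, $G'$ agree on
$0$- and $1$-cells, then clearly each icon $pG\To pG'$ lifts to a unique icon
$G\To G'$. We also note the following consequence of the naturality of the $K_o$
and of the constraints.
\begin{itemize}
\item[$(\dagger)$] The assignment $\Gamma\mapsto\Gamma^K$ preserves identities,
inverses and all three compositions. If $K$ respects $c$, then it also respects
each instance of $c$ in which terms are substituted for the variables.
\end{itemize}

\begin{Prop}\label{redundant}
To give a pseudomap, it is enough to give $K_o$ for the six operations $\circ$,
$\ot$, $1$, $a$, $l$, $r$, in such a way that the constraints \textup{(C1)} are
respected. Here $K_{o^\bullet}$ is taken to be the inverse mate of $K_o$, and this
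choice is forced. The icon condition need only be checked for the same six
operations.
\end{Prop}

\begin{proof}
On hom-bicategories $K$ is a homomorphism, so preserves adjoint equivalences, and
it respects the units and counits just when $K_{o^\bullet}$ is the inverse mate of
$K_o$. The naturality cells of $o^\bullet$ are mates of the inverses of those of
$o$, so are respected by $(\dagger)$.

Next, $\lambda$ and $\rho$ are determined by the other
constraints~\cite{GPS,JK}. Indeed, the left normalisation axiom, with its outer
$1$-cell taken to be $I$, expresses $1_I\ot\lambda$, whiskered by equivalences, in
terms of constraints already treated; and both $I\ot(-)$ and whiskering by an
equivalence are faithful on $3$-cells. By $(\dagger)$, the cell $\lambda^K$
satisfies this same equation in $\U$, so $\lambda^K=\lambda$. Dually
$\rho^K=\rho$.

Finally, suppose $\xi$ satisfies the icon condition for the six operations, and
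put $\Gamma=(K'_{o^\bullet})^{-1}\cdot\xi_{o^\bullet}\cdot K_{o^\bullet}$.
Naturality of $\xi$ at the invertible unit shows that $\Gamma$, whiskered by the
equivalence $o$, is an identity. So $\Gamma$ is an identity.
\end{proof}

\begin{Defn}\label{ubdef}
An \emph{unbiased homomorphism} $\T\to\U$ is a pseudomap $K\colon\T^\sharp\to\U$.
It determines a pseudomap $K^\sharp\colon\T^\sharp\to\U^\sharp$ with
$K^\sharp[f]=[K[f]]$ and the same higher data, and likewise for icons. The
$2$-category $\Tub$ consists of tricategories, unbiased homomorphisms and icons,
with composition $(K',K)\mapsto K'K^\sharp$, where
$(K'K^\sharp)_o=K'(K_o)\cdot K'_o$.
\end{Defn}

By Proposition~\ref{redundant}, this restates~\cite[Definitions~3.10
and~4.1]{Gar}. The six families $K_o$ are there called $V$, $H$, $U$, $A$, $L$,
$R$. Of the fourteen axioms there, two express functoriality, two the naturality
of $V$ and $H$, and ten the respect of (C1).

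\begin{Prop}\label{strictify}
\textup{(a)} There are isomorphisms of categories $\Ts(Q\T,\U)\cong\Tub(\T,\U)$.
Under these the identities are the maps $\epsilon$, and composition is
$(G',G)\mapsto G'\hat G$; on icons it is $(\xi',\xi)\mapsto\xi'\hat\xi$, where
$\hat\xi$ is the unique lift of $\xi$ along $\epsilon$.

\textup{(b)} Every pseudomap $Q\T\to\U$ is isomorphic to a strict map.
\end{Prop}

\begin{proof}
(a) Let $j\colon\T^\sharp\to Q\T$ be the pseudomap $\alpha\mapsto[\alpha]$ whose
cells $j_o$ are given by identity $3$-cells of $\T$. We send a strict $G$ to $Gj$.
Conversely, given a pseudomap $K\colon\T^\sharp\to\U$, let $\bar K$ agree with $K$
on $0$- and $1$-cells, and put
\[
\bar K\bigl(t([\vec\alpha])\bigr)=t(K\vec\alpha),\qquad \bar K\Gamma=\Gamma^K .
\]
This is a strict map by $(\dagger)$. We have $\bar Kj=K$ by construction, and
$\overline{Gj}=G$ because $\Gamma^j=\Gamma$. An icon $\xi\colon K\To K'$ extends
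uniquely to one $\bar K\To\bar K'$, with components $t(\xi_{\vec\alpha})$; these
are natural since $K'_t\cdot t(\xi_{\vec\alpha})=\xi_{t(\vec\alpha)}\cdot K_t$.
Finally, $\hat Gj=j(Gj)^\sharp$, since the two sides agree up to dimension $2$
by~\eqref{hat} and agree after applying $\epsilon$. Hence
$G'\hat Gj=(G'j)(Gj)^\sharp$, and likewise for icons.

(b) Given $K\colon Q\T\to\U$, define a strict map in the same way, by
$t([\vec\alpha])\mapsto t(K[\vec\alpha])$ and $\Gamma\mapsto\Gamma^K$. The cells
$K_t$ form an invertible icon from it to $K$.
\end{proof}

From now on we identify $\Tub(\T,\U)$ with $\Ts(Q\T,\U)$.

\section{Comparison with biased trihomomorphisms}\label{comp}

A \emph{biased homomorphism} $F\colon\T\to\U$ consists of a function on objects;
homomorphisms of hom-bicategories; pseudonatural adjoint equivalences
$\chi\colon Fg\ot Ff\To F(g\ot f)$ and $\iota\colon I\To FI$; and invertible
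modifications
\begin{gather*}
\omega\colon Fa\circ\chi\circ(\chi\ot1)\TO\chi\circ(1\ot\chi)\circ a,\\
\gamma\colon Fl\circ\chi\circ(\iota\ot1)\TO l,\qquad
\delta\colon Fr\circ\chi\circ(1\ot\iota)\TO r.
\end{gather*}
These satisfy two axioms, one for $\pi$ and one for $\mu$~\cite{GPS,Gur}; the
latter involves the mate of $\delta$, which we have written in the form used
in~\cite{GG}. A \emph{biased icon} $F\To F'$, where $F$ and $F'$ agree on $0$- and
$1$-cells, consists of $3$-cells $F\alpha\TO F'\alpha$ and invertible $3$-cells
$\Pi\colon\chi\TO\chi'$ and $M\colon\iota\TO\iota'$. These must commute with the
cells $F\Gamma$, the constraints of the local homomorphisms, the naturality cells
of $\chi$, and $\omega$, $\gamma$, $\delta$. We write $\ast$ for composition in
the resulting bicategory $\Tb$ of~\cite[\S2]{GG}, and $\mathfrak a$,
$\mathfrak l$, $\mathfrak r$ for its constraints.

We first let strict maps act on $\Tb$. We then identify certain biased
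homomorphisms with pseudomaps, and construct the tricategory of paths which lets
us reduce to these.

\subsection{Lifting and classifying}
Applying a strict map $p\colon\U\to\V$ to every datum of a biased homomorphism
$H\colon\T\to\U$ gives a biased homomorphism $pH$, and similarly for biased icons.

\begin{Prop}\label{lift}
Let $p\colon\E\to\U$ be a strict map which is a surjective equivalence on each
hom-category.
\begin{enumerate}
\item[(a)] Let $F\colon\T\to\U$ be a biased homomorphism. Any lift along $p$ of
its action on $0$- and $1$-cells extends to a biased homomorphism $H$ with $pH=F$.
The lifts of the $2$-cells $F\alpha$, $\chi$, $\chi^\bullet$, $\iota$,
$\iota^\bullet$ may be chosen at will.
\item[(b)] If $H,H'\colon\T\to\E$ agree on $0$- and $1$-cells, then each biased
icon $pH\To pH'$ lifts to a unique biased icon $H\To H'$.
\end{enumerate}
\end{Prop}

\begin{proof}
Lifts of the $2$-cells exist by surjectivity. All the remaining data are
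$3$-cells, which lift uniquely; and $p$ reflects both the invertibility of
$3$-cells and equations between parallel ones.
\end{proof}

In particular there is a biased homomorphism $s\colon\T\to Q\T$ with
\[
\epsilon s=1_\T\qquad\text{and}\qquad sf=[f];
\]
for definiteness, we lift each $2$-cell to the corresponding generator.

To handle icons, let $\U^{\mathbf 2}$ have the $0$- and $1$-cells of $\U$, and as
hom-categories the arrow categories $\U(f,g)^{\mathbf 2}$. Since operations are
functors and constraints are natural, this is a tricategory, and strict maps into
it are the same as icons between strict maps into $\U$. Likewise, \emph{biased
homomorphisms into $\U^{\mathbf 2}$ are the same as biased icons}. Indeed, such a
homomorphism consists of $F,F'\colon\T\to\U$ together with a $3$-cell from each
$2$-cell datum of $F$ to that of $F'$, commuting with all the $3$-cell data.
Commutation with the units and counits says exactly that $\Pi$ and $M$ are
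invertible and that the cells for $\chi^\bullet$ and $\iota^\bullet$ are their
inverse mates. The naturality cells of $\chi^\bullet$, $\iota$ and $\iota^\bullet$
impose no condition, being composites of constraints and other data. What remains
is the definition of a biased icon.

It follows that an icon $\xi\colon p\To p'$ between strict maps gives a biased
icon $\xi H\colon pH\To p'H$, whose components are those of $\xi$ at $H\alpha$,
$\chi$ and $\iota$. By naturality of $\xi$ we obtain a functor
$\Ts(\U,\V)\times\Tb(\T,\U)\to\Tb(\T,\V)$. It satisfies
\begin{equation}\label{action}
(qp)H=q(pH)\qquad\text{and}\qquad p(H\ast F)=(pH)\ast F,
\end{equation}
for icons as well as for maps, and also
$p\,\mathfrak a_{H,F,E}=\mathfrak a_{pH,F,E}$ and
$p\,\mathfrak r_H=\mathfrak r_{pH}$. This is because the formulae defining
$\ast$, $\mathfrak a$ and $\mathfrak r$, such as
$\chi^{H\ast F}=H\chi^F\circ\chi^H$, combine data of $H$ using the structure of
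its codomain, which $p$ preserves.

\begin{Prop}\label{classify}
For each $\T$ there is a biased homomorphism $u\colon\T\to\T'$ such that
$G\mapsto Gu$ is an isomorphism of categories $\Ts(\T',\U)\cong\Tb(\T,\U)$ for
all~$\U$.
\end{Prop}

\begin{proof}
Tricategories are the models of an essentially algebraic theory, so we may present
$\T'$ by generators and relations. Dimension by dimension, adjoin one cell for
each datum of a biased homomorphism out of $\T$, with inverses where required, and
then impose the axioms. This gives the bijection on objects. The same bijection
for $\U^{\mathbf 2}$ is the one on morphisms.
\end{proof}

\subsection{Erasing identities}
Call a term \emph{trivial} if it is built from identity $2$-cells by $\circ$ and
$\ot$. Any term may be reduced, from the inside out, by the constraints
$1\circ\alpha\cong\alpha$, $\alpha\circ1\cong\alpha$ and $1\ot1\cong1$. To
\emph{erase identities} from a $3$-cell between terms is to conjugate it by these
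reductions. This is reversible and compatible with pasting, so it turns any
equation into an equivalent one. The unit axioms for bicategories, for the
homomorphism $\ot$, and for pseudonatural transformations show respectively that
the following cells erase to identities:
\begin{itemize}
\item[(E1)] unitors, and associators with a trivial argument;
\item[(E2)] the cells $1\cong1\ot1$, and interchangers
$(\beta'\ot\alpha')\circ(\beta\ot\alpha)\cong
(\beta'\circ\beta)\ot(\alpha'\circ\alpha)$ in which $\beta\ot\alpha$ or
$\beta'\ot\alpha'$ is trivial;
\item[(E3)] naturality cells of $a$, $l$, $r$ and their adjoints, all of whose
arguments are trivial.
\end{itemize}

Call a biased homomorphism \emph{tight} if it preserves $I$ and $\ot$ on
$1$-cells, and the components of $\chi$ and $\iota$ are identity $2$-cells. For
example, if $G\colon\A\to\U$ is strict and $1$ is the identity of $\A$ in $\Tb$,
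then $G1$ is tight.

\begin{Prop}\label{tight}
Every tight $K\colon Q\T\to\U$ is isomorphic in $\Tb(Q\T,\U)$ to $G1$ for some
strict $G$.
\end{Prop}

\begin{proof}
We show that erasing identities turns $K$ into a pseudomap. The local
homomorphisms provide $K_\circ$ and $K_1$. The naturality cells of $\chi$ erase to
cells $K_\ot$; that of $\iota$ erases to $K_1$, by its unit axiom; and $\omega$,
$\gamma$, $\delta$ erase to cells $K_a^{-1}$, $K_l^{-1}$, $K_r^{-1}$. The axioms
for the local homomorphisms say that $K_\circ$ is natural and that associators and
unitors are respected. By (E1) and (E2), the pseudonaturality axioms for $\chi$
say that $K_\ot$ is natural and that the two constraints of $\ot$ are respected,
and the modification axioms for $\omega$, $\gamma$, $\delta$ say that the
naturality cells of $a$, $l$, $r$ are respected.

Of (C1), there remain
\[
\pi\colon(1\ot a)\circ a\circ(a\ot1)\TO a\circ a\qquad\text{and}\qquad
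\mu\colon(1\ot l)\circ a\circ(r^\bullet\ot1)\TO1 .
\]
For each such $c\colon t\TO t'$, the corresponding axiom for $K$ asserts that a
prism commutes. Its ends are the constraint $c$ of $\U$ and the cell $Kc$
conjugated by $K_\circ$. The edges joining the ends are built from $\chi$, $\iota$
and identities, so are trivial. There is one side for each $\circ$-factor $e$ of
$t$ or $t'$. Apart from cells of types (E1)--(E3), the sides are made up as
follows, where $\chi_{\beta,\alpha}$ denotes a naturality cell and
$\delta^\bullet$ the mate of $\delta$.
\[
\begin{array}{c|c|c}
e&\text{cells in the side}&\text{erasure, as a map } e\TO Ke\\ \hline
1&K_1&K_1\\
a&\omega&K_a\\
a\ot1&\omega\ot1,\ K_1,\ \chi_{a,1}&K_\ot\cdot(K_a\ot K_1)\\
1\ot a&1\ot\omega,\ K_1,\ \chi_{1,a}&K_\ot\cdot(K_1\ot K_a)\\
1\ot l&1\ot\gamma,\ K_1,\ \chi_{1,l}&K_\ot\cdot(K_1\ot K_l)\\
r^\bullet\ot1&\delta^\bullet\ot1,\ K_1,\ \chi_{r^\bullet,1}
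 &K_\ot\cdot(K_{r^\bullet}\ot K_1)
\end{array}
\]
In each row the last entry is $K_e$, so the axiom erases to
$Kc\cdot K_t=K_{t'}\cdot c$. Thus $K$ gives a pseudomap by
Proposition~\ref{redundant}.

For a strict $G$, the pseudomap obtained from $G1$ is $G$ itself, as the coherence
cells of the identity of $\Tb$ erase to identities. Moreover, between tight
homomorphisms, the axioms for a biased icon whose $\Pi$ and $M$ are identities
erase to naturality and the icon conditions for the six operations. So the
invertible icon of Proposition~\ref{strictify}(b) is the isomorphism we need.
\end{proof}

\subsection{Paths}
For a bicategory $\B$, let $\B^\simeq$ be the bicategory whose objects are the
equivalences $\kappa\colon f\to f'$ of $\B$. A morphism $\kappa_1\to\kappa_2$ is a
square $(\alpha,\alpha',\sigma)$ with
$\sigma\colon\kappa_2\circ\alpha\cong\alpha'\circ\kappa_1$. A $2$-cell is a pair
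of $2$-cells of $\B$ commuting with the cells $\sigma$, and composition is by
pasting. There are strict projections $d_0,d_1\colon\B^\simeq\to\B$ onto the
unprimed and primed components.

\begin{Prop}\label{path}
For each tricategory $\U$ there is a tricategory $\U^\simeq$, with the same
objects and with hom-bicategories $\U(x,y)^\simeq$, for which
$d_0,d_1\colon\U^\simeq\to\U$ are strict maps. On $1$-cells, its composition is
$\kappa'\ot\kappa$ and its units are $1_I$. The map $d_1$ is a surjective
equivalence on each hom-category.
\end{Prop}

\begin{proof}
The construction $(-)^\simeq$ extends to maps of bicategories as follows.
\begin{itemize}
\item A homomorphism $F$ acts on equivalences, and on squares by conjugating
$F\sigma$ with its constraints. The constraints of $F^\simeq$ are pairs of those
of $F$; these pairs are $2$-cells by the homomorphism axioms.
\item For a pseudonatural $\theta$, the component of $\theta^\simeq$ at
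$\kappa\colon f\to f'$ is the naturality square
$(\theta_f,\theta_{f'},\theta_\kappa)$. Its naturality cell at
$(\alpha,\alpha',\sigma)$ is $(\theta_\alpha,\theta_{\alpha'})$; this is a
$2$-cell by the naturality of $\theta$ at $\sigma$ and its compatibility with
composition.
\item For a modification $m$, the component of $m^\simeq$ at $\kappa$ is
$(m_f,m_{f'})$; this is a $2$-cell by the modification axiom.
\end{itemize}
The axioms for these hold componentwise. Composites of homomorphisms, and
identity, composite and whiskered transformations, are defined by the same
pastings as we have just used. So $(-)^\simeq$ preserves all of these, as well as
finite products and normality. Applying it to the data of $\U$ therefore gives
data for a tricategory, preserved by $d_0$ and $d_1$. The axioms hold because a
$3$-cell is determined by its two projections.

Finally, $\kappa_2\circ(-)$ is an equivalence of categories. So every $\alpha'$
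extends to a square $\kappa_1\to\kappa_2$, and every $3$-cell between the primed
components of two such squares extends uniquely to a $3$-cell of $\U^\simeq$.
\end{proof}

\begin{Prop}\label{null}
If a biased homomorphism $H\colon\T\to\U^\simeq$ sends each $1$-cell to an
identity $2$-cell of $\U$, then $d_0H\cong d_1H$.
\end{Prop}

\begin{proof}
Let $\N$ be the tricategory whose $1$-cells are pairs of a $2$-cell
$\kappa\colon f\To f$ of $\U$ and an isomorphism $\theta\colon\kappa\cong1_f$,
composed using $1\ot1\cong1$, and whose objects and higher cells are those of
$\U^\simeq$. Then $H$ factors through $\N$, so it suffices to give an invertible
icon $\zeta$ between the strict maps $d_0,d_1\colon\N\to\U$. Given a square
$(\alpha,\alpha',\sigma)$, use the isomorphisms $\theta$ to turn $\sigma$ into a
cell $1\circ\alpha\cong\alpha'\circ1$, and erase identities to obtain
$\zeta\colon\alpha\cong\alpha'$. This is natural by the definition of $3$-cells in
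$\U^\simeq$. By naturality of the constraints of $\U$, the icon conditions may be
checked with each $\kappa$ replaced by an identity. They then follow from (E1) for
$\circ$ and $1$, from (E2) for $\ot$, and from (E3) for the other constants.
\end{proof}

\subsection{The biequivalence}
The next Proposition is the central step. Lifting into $\U^\simeq$ transports a
biased homomorphism along any family of equivalences, and since the $1$-cells of
$Q\T$ are free, we can choose the family so as to absorb $\chi$ and $\iota$. The
recursion defining it is the one in~\cite[Proposition~4.4]{Gar}.

\begin{Prop}\label{surj}
Every biased homomorphism $F\colon\T\to\U$ is isomorphic to $Gs$ for some strict
$G\colon Q\T\to\U$.
\end{Prop}

\begin{proof}
Put $L=F\ast(\epsilon1)\colon Q\T\to\U$. Since
$(\epsilon1)\ast s=\epsilon(1\ast s)\cong\epsilon s=1$, we have $L\ast s\cong F$.
For each $1$-cell $w$ of $Q\T$, define an equivalence $\kappa_w$ with target $Lw$
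by
\[
\kappa_{[f]}=1,\qquad\kappa_I=\iota^L,\qquad
\kappa_{v\ot w}=\chi^L\circ(\kappa_v\ot\kappa_w).
\]
By these formulae, $\chi^L$ and $\iota^L$ lift along $d_1$ to the squares
\[
(1,\chi^L,\text{unitor})\colon\kappa_v\ot\kappa_w\To\kappa_{v\ot w}
\qquad\text{and}\qquad
(1,\iota^L,\mathrm{id})\colon1_I\To\kappa_I .
\]
Proposition~\ref{lift}(a) extends these choices to a biased homomorphism
$H\colon Q\T\to\U^\simeq$ with $Hw=\kappa_w$ and $d_1H=L$. The first components of
the two squares are identities, so $d_0H$ is tight. Hence $d_0H\cong G1$ for a
strict $G$, by Proposition~\ref{tight}. Moreover $H\ast s$ sends $f$ to
$\kappa_{[f]}=1$, so Proposition~\ref{null} applies to it. Using~\eqref{action},
we conclude that
\[
Gs\;\cong\;(G1)\ast s\;\cong\;d_0(H\ast s)\;\cong\;d_1(H\ast s)
\;=\;L\ast s\;\cong\;F.\qedhere
\]
\end{proof}

\begin{Prop}\label{local}
The functor $\Phi\colon\Tub(\T,\U)\to\Tb(\T,\U)$ given by $\Phi G=Gs$ is an
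equivalence of categories.
\end{Prop}

\begin{proof}
Let $u\colon\T\to\T'$ be as in Proposition~\ref{classify}, and let
$S\colon\T'\to Q\T$ be the strict map with $Su=s$. Then $\Phi$ is identified with
precomposition by $S$, so it suffices to show that $S$ is an equivalence in the
$2$-category $\Ts$.

By Proposition~\ref{surj} there is a strict $R\colon Q\T\to\T'$ with $Rs\cong u$.
Then $RSu\cong u$, so $RS\cong1$. Also $SRs\cong s$. Thus $SR$ fixes the objects
and the generators $[f]$, and hence all $1$-cells. On hom-bicategories $s$ is a
biequivalence, being a section of the biequivalence $\epsilon$, and so $SR$ is one
too. Therefore both composites of the functors
\[
R\colon Q\T(v,w)\rightleftarrows\T'(Rv,Rw)\colon S
\]
are equivalences, and $R$ is $3$-fully faithful. The invertible icon $RSR\cong R$
now lifts along $R$ to an invertible icon $SR\cong1$.
\end{proof}

\begin{Thm}
The functors $\Phi$ underlie an identity-on-objects biequivalence $\Tub\to\Tb$.
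\end{Thm}

\begin{proof}
By Proposition~\ref{local} it remains to make $\Phi$ a homomorphism of
bicategories. It preserves identities strictly, since $\epsilon s=1$. For
$G\colon Q\T\to\U$, the biased homomorphisms $s\ast\Phi G$ and $\hat Gs$ from $\T$
to $Q\U$ agree on $0$- and $1$-cells, and $\epsilon$ sends them to $1\ast\Phi G$
and $\Phi G$. By Proposition~\ref{lift}(b) there is a unique biased icon
\[
m_G\colon s\ast\Phi G\To\hat Gs\qquad\text{with}\qquad
\epsilon m_G=\mathfrak l_{\Phi G},
\]
and it is invertible and natural in $G$ because $\mathfrak l$ is. As composition
constraint we take
\[
G'm_G\colon\Phi G'\ast\Phi G\To\Phi(G'\hat G),
\]
which is natural in both variables by functoriality of the action.

The left unit axiom is the equation defining $m_G$. For the right unit axiom,
$\epsilon\mathfrak r_s=\mathfrak r_1=\mathfrak l_1$ gives
$m_\epsilon=\mathfrak r_s$, so that $Gm_\epsilon=\mathfrak r_{\Phi G}$. The
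associativity axiom for $G$, $G'$, $G''$ is, by~\eqref{action}, the image under
$G''$ of the equation
\[
\hat G'm_G\cdot(m_{G'}\ast\Phi G)
=m_{G'\hat G}\cdot(s\ast G'm_G)\cdot\mathfrak a .
\]
By Proposition~\ref{lift}(b) we may check this after applying $\epsilon$, when it
becomes
\[
G'm_G\cdot(\mathfrak l\ast\Phi G)=\mathfrak l\cdot(1\ast G'm_G)\cdot\mathfrak a .
\]
This holds by naturality of $\mathfrak l$ and the identity
$\mathfrak l\cdot\mathfrak a=\mathfrak l\ast\Phi G$, valid in any bicategory.
\end{proof}

\section{Computads for weak $\omega$-categories}\label{omega}

We finish with the comonad $Q$ for Batanin's weak $\omega$-categories~\cite{Bat}.
Let $P$ be any globular operad, that is, a monad on globular sets with a cartesian
monad morphism to the strict $\omega$-category monad $T$. Let $\C$ be the category
of $P$-algebras, which is complete and cocomplete as $P$ is finitary. For
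$n\geqslant0$, let $i_n\colon\partial_n\to2_n$ be the free map on the inclusion of
the boundary of the $n$-globe.

A \emph{computad} $C$~\cite{Comp} consists of sets $C_n$ of generators, each
$c\in C_n$ having a boundary $\partial c\colon\partial_n\to F_{n-1}C$. Here
$F_{-1}C$ is initial, and $F_nC$ is obtained from $F_{n-1}C$ by pushing out one
copy of $i_n$ along each $\partial c$. The functor
$FC=\operatorname{colim}_nF_nC$ has a right adjoint $U$, defined recursively
together with the counit $\epsilon$. The $n$-dimensional generators of $U\A$ are
the lifting problems $(b,z)$ of $i_n$ against $\epsilon\colon F_{n-1}U\A\to\A$,
with $\partial(b,z)=b$, and $\epsilon$ sends the cell $[b,z]$ so attached to $z$.
The transpose $G^t\colon C\to U\A$ of a map $G\colon FC\to\A$ is given recursively
by
\begin{equation}\label{transpose}
G^t(c)=(F_{n-1}(G^t)\,\partial c,\;Gc).
\end{equation}

\begin{Prop}\label{trunc}
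The map $F_{n-1}C\to FC$ is bijective on cells of dimension less than $n$.
\end{Prop}

\begin{proof}
We may suppose $n\geqslant1$. Let $\tau$ truncate globular sets to dimensions less
than $n$. It has a fully faithful right adjoint, which in each higher dimension
puts one cell between each parallel pair. If $\tau f$ is invertible then so is
$\tau Tf$, as a $k$-cell of $TX$ involves only cells of $X$ of dimension at most
$k$; and hence so is its pullback $\tau Pf$. Thus $P$ descends to a monad $P'$
with $\tau P\cong P'\tau$, and the adjunction lifts to the categories of algebras.
So truncation of algebras preserves colimits. It inverts $i_m$ for $m\geqslant n$,
and therefore inverts $F_{n-1}C\to FC$.
\end{proof}

\begin{Thm}[{\cite[Proposition~5.7]{Gar}}]
The comonads $Q$ and $FU$ are isomorphic.
\end{Thm}

\begin{proof}
A map out of $\partial_n$ involves only cells of dimension less than $n$. So by
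Proposition~\ref{trunc}, the generators of $U\A$ are exactly the lifting problems
for $\epsilon\colon FU\A\to\A$, and the cells $[b,z]$ are fillers for them. Let
$(\X\to\A,\phi)$ be any algebraic acyclic fibration. A morphism
$h\colon FU\A\to\X$ of algebraic acyclic fibrations must satisfy
$h[b,z]=\phi(hb,z)$, and by recursion on dimension this formula defines exactly
one map over $\A$. Hence $\epsilon$ is initial, and we may take $Q\A=FU\A$.

For the comonad $FU$, the co-Kleisli extension of $G\colon FU\A\to\B$ is $F(G^t)$.
It satisfies $\epsilon F(G^t)=G$, and by~\eqref{transpose} it sends $[b,z]$ to
$[F(G^t)b,\,G[b,z]]$. So it is the map $\hat G$ of Proposition~\ref{ext}. The two
comonads have the same counits and the same extensions, and thus coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bat} M.~A. Batanin, \emph{Monoidal globular categories as a natural
environment for the theory of weak $n$-categories}, Adv. Math. \textbf{136}
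(1998), 39--103.

\bibitem{Comp} M.~A. Batanin, \emph{Computads for finitary monads on globular
sets}, Contemp. Math. \textbf{230} (1998), 37--57.

\bibitem{BKP} R.~Blackwell, G.~M. Kelly and A.~J. Power, \emph{Two-dimensional
monad theory}, J. Pure Appl. Algebra \textbf{59} (1989), 1--41.

\bibitem{BG1} J.~Bourke and R.~Garner, \emph{Algebraic weak factorisation systems
I: Accessible AWFS}, J. Pure Appl. Algebra \textbf{220} (2016), 108--147.

\bibitem{BG2} J.~Bourke and R.~Garner, \emph{Algebraic weak factorisation systems
II: Categories of weak maps}, J. Pure Appl. Algebra \textbf{220} (2016), 148--174.

\bibitem{Fer} G.~Ferrer, \emph{Gray-categories model algebraic tricategories},
arXiv:2203.03748.

\bibitem{FHM} S.~Fujii, K.~Hoshino and Y.~Maehara, \emph{$\omega$-weak
equivalences between weak $\omega$-categories}, arXiv:2406.13240.

\bibitem{SOA} R.~Garner, \emph{Understanding the small object argument}, Appl.
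Categ. Structures \textbf{17} (2009), 247--285.

\bibitem{Gar} R.~Garner, \emph{Homomorphisms of higher categories}, Adv. Math.
\textbf{224} (2010), 2269--2311; arXiv:0810.4450.

\bibitem{GG} R.~Garner and N.~Gurski, \emph{The low-dimensional structures formed
by tricategories}, Math. Proc. Cambridge Philos. Soc. \textbf{146} (2009),
551--589.

\bibitem{GPS} R.~Gordon, A.~J. Power and R.~Street, \emph{Coherence for
tricategories}, Mem. Amer. Math. Soc. \textbf{117} (1995), no.~558.

\bibitem{Gur} N.~Gurski, \emph{An algebraic theory of tricategories}, Ph.D.
thesis, University of Chicago, 2006.

\bibitem{Guth} P.~Guthmann, \emph{The tricategory of formal composites and its
strictification}, arXiv:1903.05777.

\bibitem{JK} A.~Joyal and J.~Kock, \emph{Coherence for weak units},
arXiv:0907.4553.

\bibitem{Lack} S.~Lack, \emph{A Quillen model structure for bicategories},
$K$-Theory \textbf{33} (2004), 185--197.

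\bibitem{Icons} S.~Lack, \emph{Icons}, Appl. Categ. Structures \textbf{18} (2010),
289--307.

\bibitem{Mir} A.~Miranda, \emph{Strictifying operational coherences and weak
functor classifiers in low dimensions}, arXiv:2307.01498.

\bibitem{Shu} M.~A. Shulman, \emph{Not every pseudoalgebra is equivalent to a
strict one}, Adv. Math. \textbf{229} (2012), 2024--2041.

\end{thebibliography}
\end{document}
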